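\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\f}{\dot{\mathbf{f}}}
\newcommand{\TLA}{\f^{\alpha}_{p,q}(A)}
\newcommand{\TLB}{\f^{\alpha}_{p,q}(B)}
\newcommand{\Ball}{\overline{\mathcal{B}}}

\title[Classification of discrete Triebel-Lizorkin spaces]
{A short proof of the classification of discrete Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of van Velthoven and Voigtlaender that determines when two
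discrete anisotropic Triebel-Lizorkin spaces coincide. The proof covers all expansive matrices and
all exponents $\alpha \in \R$ and $p,q \in (0,\infty]$, and it works directly from the definitions.
Its main step is to cover a unit cube by $N$ layers of smaller cubes and to move this configuration
far from the origin, which treats finite and infinite exponents at once. The same argument
characterizes the inclusions between two such spaces with a common exponent $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A \in \GL(d,\R)$ be expansive, meaning that its spectrum lies outside the closed unit disc.
For each scale $j \in \Z$, the dilated cubes
\[
  Q^A_{j,k} := A^j([0,1)^d + k), \qquad k \in \Z^d,
\]
partition $\R^d$. Given $\alpha \in \R$ and $p,q \in (0,\infty)$, the discrete Triebel-Lizorkin
space $\TLA$ consists of the sequences $c \in \CC^{\Z \times \Z^d}$ for which
\[
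  \|c\|_{\TLA}
  = \bigg\| \bigg( \sum_{j \in \Z} \sum_{k \in \Z^d}
      \big( |\det A|^{-j(\alpha+1/2)} |c_{j,k}| \mathbf{1}_{Q^A_{j,k}} \big)^q
    \bigg)^{1/q} \bigg\|_{L^p}
\]
is finite; infinite exponents are included in Section~\ref{sec:spaces}. These are the coefficient
spaces of the Triebel-Lizorkin function spaces, see \cite{FJ} for $A = 2 \cdot I_d$ and
\cite{BH,Bownik} for general $A$.

Since the index set does not involve $A$, one may ask when two matrices produce the same space.
Triebel conjectured that this is always so for expansive diagonal matrices with positive entries
and determinant $2^d$ \cite[Conjecture 11]{Triebel04}. He later showed that, for $p < \infty$, two
distinct matrices of this kind give the same space only if $p = q$
\cite[Proposition 5.26]{Triebel06}. Van Velthoven and Voigtlaender answered the question in general
with the following two theorems, the second of which is their main result.

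\begin{theorem}[\cite{VV}] \label{thm:sufficient}
Let $A,B \in \GL(d,\R)$ be expansive and suppose that $\{A^j B^{-j} : j \in \Z\}$ is finite.
Then $\TLA = \TLB$ for every $\alpha \in \R$ and all $p,q \in (0,\infty]$.
\end{theorem}

\begin{theorem}[\cite{VV}] \label{thm:necessary}
Suppose that $\f^{\alpha_1}_{p_1,q_1}(A) = \f^{\alpha_2}_{p_2,q_2}(B)$, where $A,B \in \GL(d,\R)$
are expansive, $\alpha_1,\alpha_2 \in \R$ and $p_1,p_2,q_1,q_2 \in (0,\infty]$.
Then $p_1 = p_2 =: p$ and
\begin{equation} \label{eq:det}
  |\det A|^{\alpha_1 + 1/2 - 1/p} = |\det B|^{\alpha_2 + 1/2 - 1/p}.
\end{equation}
Moreover:
\begin{enumerate}
  \item[(i)] if $\{A^j B^{-j} : j \in \Z\}$ is finite, then $\alpha_1 = \alpha_2$ and $q_1 = q_2$;
  \item[(ii)] if $\{A^j B^{-j} : j \in \Z\}$ is infinite, then $q_1 = q_2 = p$.
\end{enumerate}
\end{theorem}

These conditions are also sufficient, by Theorem~\ref{thm:sufficient} and Lemma~\ref{lem:lp} below.
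The function spaces obey a different classification \cite{KVV}. The two classifications are
compared in the recent survey \cite{BV}, which quotes the one for sequence spaces from \cite{VV}.

The purpose of this note is to give a simpler proof of both theorems. The only earlier proof that
we know of is the original one. It uses three multiscale test sequences, formed by the cubes that
meet a large ball (part (ii), $p < \infty$), the core of a large dilated cube (part (ii),
$p = \infty$), and the unit cube (part (i)). Their quasi-norms are estimated case by case. That
proof also relies on Bownik's description of the quasi-norms in terms of large subsets of cubes
\cite[Corollary 3.4]{Bownik}, on the completeness of the spaces, and on the closed graph theorem.
We need none of these three results.

We use a single family of multiscale test sequences. Cover a unit cube by $A$-cubes at each of $N$
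scales $j \leq 0$. The resulting sequence $c$, which we call a \emph{stack}, has quasi-norm
comparable to $N^{1/q}$ for \emph{all} $p$ and $q$, wherever the unit cube is placed. If
$\{A^j B^{-j} : j \in \Z\}$ is infinite, then a suitable placement makes the $B$-cubes with the same
indices pairwise disjoint. The quasi-norm of a sequence carried by disjoint cubes does not depend
on $q$, and for $q = p$ it does not depend on the matrix, provided that \eqref{eq:det} holds.
So if the two spaces coincide, then
\[
  N^{1/q_1}
  \asymp \|c\|_{\f^{\alpha_1}_{p,q_1}(A)}
  \asymp \|c\|_{\f^{\alpha_2}_{p,q_2}(B)}
  = \|c\|_{\f^{\alpha_1}_{p,p}(A)}
  \asymp N^{1/p},
\]
and therefore $q_1 = p$. No estimate on the $B$-side is required, and $p = \infty$ needs no
construction of its own.

Several ideas are taken from \cite{VV}: splitting the scales according to the value of
$B^j A^{-j}$, testing with sequences on a single scale, and playing overlapping $A$-cubes against
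disjoint $B$-cubes. The last of these is credited there to Triebel \cite{Triebel06}. Stacks over the
unit cube at the origin occur in the proof of \cite[Proposition 4.5]{VV}, where they give part (i).
What is new is that their lattice translates give part (ii), through the chain above, and that a
covering argument replaces Bownik's result in the proof of Theorem~\ref{thm:sufficient}.

Section~\ref{sec:spaces} contains the definitions and two elementary lemmas.
Theorems~\ref{thm:sufficient} and~\ref{thm:necessary} are proved in Sections~\ref{sec:sufficient}
and~\ref{sec:necessary}. Section~\ref{sec:inclusions}, which is not needed for these proofs, applies
the same test sequences to inclusions.

\subsection*{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, $\Ball_R(x)$ for the
closed ball of radius $R$ about $x$, and $|E|$ for the Lebesgue measure of $E$. We set
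$\N = \{1,2,\dots\}$ and $1/\infty = 0$. The constants implicit in $\lesssim$ and $\asymp$ depend
only on the dimension, the matrices and the exponents.

\section{Discrete Triebel-Lizorkin spaces} \label{sec:spaces}

Fix an expansive $A \in \GL(d,\R)$, $\alpha \in \R$ and $p,q \in (0,\infty]$. To a sequence
$c \in \CC^{\Z \times \Z^d}$ we attach the \emph{layers} $g_j$, $j \in \Z$, and the function $G$
given by
\[
  g_j(x) := |\det A|^{-j(\alpha+1/2)} |c_{j,k}| \quad \text{for } x \in Q^A_{j,k},
  \qquad
  G(x) := \big\| (g_j(x))_{j \in \Z} \big\|_{\ell^q}.
\]
The space $\TLA$ is defined by the finiteness of
\[
  \|c\|_{\TLA} :=
  \begin{cases}
    \|G\|_{L^p}, & \text{if $p < \infty$ or $p = q = \infty$}, \\[4pt]
    \displaystyle \sup_{\ell \in \Z,\, k \in \Z^d}
      \bigg( \frac{1}{|Q^A_{\ell,k}|} \int_{Q^A_{\ell,k}} \sum_{j \leq \ell} g_j(x)^q \, dx
      \bigg)^{1/q}, & \text{if $q < p = \infty$}.
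  \end{cases}
\]
These are the quasi-norms of \cite{VV}, since the closed cubes used there differ from ours by null
sets. An average lies between the infimum and the essential supremum, so in both cases
\begin{equation} \label{eq:bounds}
  |Q^A_{\ell,k}|^{1/p} \inf_{x \in Q^A_{\ell,k}} \big\| (g_j(x))_{j \leq \ell} \big\|_{\ell^q}
  \leq \|c\|_{\TLA} \leq \|G\|_{L^p},
  \qquad \ell \in \Z, \; k \in \Z^d.
\end{equation}
Keeping only the layer $j = \ell$ and using $|Q^A_{j,k}| = |\det A|^j$, we obtain
\begin{equation} \label{eq:entry}
  |\det A|^{-j(\alpha+1/2-1/p)} |c_{j,k}| \leq \|c\|_{\TLA},
  \qquad j \in \Z, \; k \in \Z^d.
\end{equation}

The first lemma describes two situations in which the position of the cubes plays no role.

\begin{lemma} \label{lem:lp}
If $p = q$, or if the cubes $Q^A_{j,k}$ with $c_{j,k} \neq 0$ are pairwise disjoint, then
\[
  \|c\|_{\TLA}
  = \big\| \big( |\det A|^{-j(\alpha+1/2-1/p)} c_{j,k} \big)_{j \in \Z, k \in \Z^d} \big\|_{\ell^p}.
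\]
\end{lemma}

\begin{proof}
Under the second hypothesis, at most one layer is nonzero at any given point. Under either
hypothesis we thus have $G(x) = \|(g_j(x))_{j}\|_{\ell^p}$, so the right-hand side equals
$\|G\|_{L^p}$. This is the claim if $p < \infty$. If $p = \infty$, combine \eqref{eq:bounds} and
\eqref{eq:entry}.
\end{proof}

The second lemma adapts a standard argument for Banach function spaces; compare
\cite[Chapter 1, Theorem 1.8]{BS}.

\begin{lemma} \label{lem:basic}
Let $X = \TLA$ and $r = \min\{1,p,q\}$.
\begin{enumerate}
  \item[(i)] If $|c| \leq \sup_n |c^{(n)}|$ entrywise for a finite or countable family $(c^{(n)})_n$,
    then $\|c\|_X^r \leq \sum_n \|c^{(n)}\|_X^r$.
  \item[(ii)] If $X$ is contained in a discrete Triebel-Lizorkin space $Y$, with any matrix and
    exponents, then $\|c\|_Y \lesssim \|c\|_X$ for all $c \in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
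(i) The layers satisfy $g_j^r \leq \sum_n (g_j^{(n)})^r$. The number $\|c\|_X^r$ is the
$L^{p/r}(\ell^{q/r})$-norm of $(g_j^r)_j$ or, if $q < p = \infty$, a supremum of $L^{q/r}$-norms of
this family. As $p/r, q/r \geq 1$, the claim follows from Minkowski's inequality.

(ii) Otherwise, there are sequences $c^{(n)}$, $n \in \N$, with $\|c^{(n)}\|_X \leq 2^{-n}$ and
$\|c^{(n)}\|_Y \geq n$. The sequence $c := \sup_n |c^{(n)}|$ has finite entries by \eqref{eq:entry},
and it belongs to $X$ by (i). But $\|c\|_Y \geq \|c^{(n)}\|_Y \geq n$ for every $n$, so
$c \notin Y$.
\end{proof}

\section{Sufficient condition} \label{sec:sufficient}

For the rest of the paper, $A,B \in \GL(d,\R)$ are expansive and
\[
  M_j := B^j A^{-j}, \qquad \text{so that} \qquad Q^B_{j,k} = M_j Q^A_{j,k}.
\]
We begin with a dichotomy that is essentially \cite[Lemma 3.1]{VV}.

\begin{lemma} \label{lem:dichotomy}
If $\{A^j B^{-j} : j \in \Z\}$ is finite, then there is $m \in \N$ such that $A^m = B^m$ and
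$M_{j+m} = M_j$ for all $j \in \Z$; in particular, $|\det A| = |\det B|$.
If the set is infinite, then the matrices $M_j$, $j \in \Z$, are pairwise distinct.
\end{lemma}

\begin{proof}
The set consists of the inverses of the $M_j$. We have $M_i = M_j$ precisely when
$A^{i-j} = B^{i-j}$. Hence $j \mapsto M_j$ is periodic with period $m$ if $A^m = B^m$, and it is
injective if there is no such $m \in \N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
By symmetry, it is enough to show that $\|c\|_{\TLB} \lesssim \|c\|_{\TLA}$. Take $m$ as in
Lemma~\ref{lem:dichotomy} and split $c$ into $m$ pieces according to the residue of $j$ modulo $m$.
No piece has a larger quasi-norm than $c$, so by Lemma~\ref{lem:basic}(i) we may assume that $c$ is
supported on the scales $j \equiv i \pmod m$ for a single $i$. The layers of $c$ with respect to $A$
and $B$ then satisfy
\[
  g_j^B \circ M_i = g_j^A \quad \text{for all } j \in \Z, \qquad \text{and} \qquad |\det M_i| = 1.
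\]
If $p < \infty$ or $p = q = \infty$, the two quasi-norms of $c$ are therefore equal.

Let $q < p = \infty$ and $P = Q^B_{\ell,k}$. The set
\[
  A^{-\ell} M_i^{-1} P = A^{i-\ell} B^{-(i-\ell)} ([0,1)^d + k)
\]
has diameter at most $D := \sqrt{d} \max_{j \in \Z} \|A^j B^{-j}\|$, so it meets at most $(D+2)^d$
of the cubes $[0,1)^d + k'$, $k' \in \Z^d$. Thus $M_i^{-1} P$ is covered by at most $(D+2)^d$ cubes
$Q^A_{\ell,k'}$, each of measure $|P|$, and
\[
  \frac{1}{|P|} \int_P \sum_{j \leq \ell} g_j^B(x)^q \, dx
  = \frac{1}{|P|} \int_{M_i^{-1} P} \sum_{j \leq \ell} g_j^A(x)^q \, dx
  \leq (D+2)^d \, \|c\|_{\TLA}^q .
\]
Taking the supremum over $P$ finishes the proof.
\end{proof}

\section{Necessary condition} \label{sec:necessary}

\subsection{Stacks}

Let $J$ be a set of $N \in \N$ nonpositive integers and let $n \in \Z^d$. The \emph{stack}
associated with $(A,\alpha,J,n)$ is the sequence
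\[
  c_{j,k} :=
  \begin{cases}
    |\det A|^{j(\alpha+1/2)}, & \text{if $j \in J$ and $Q^A_{j,k}$ meets $[0,1)^d + n$}, \\
    0, & \text{otherwise}.
  \end{cases}
\]
Put $R := 2\sqrt{d} \sup_{j \leq 0} \|A^j\|$. This is finite because $A^j \to 0$ as
$j \to -\infty$.

\begin{lemma} \label{lem:stack}
Let $c$ be the stack associated with $(A,\alpha,J,n)$. Then every cube $Q^A_{j,k}$ with
$c_{j,k} \neq 0$ lies in $\Ball_R(n)$, and for all $p,q \in (0,\infty]$,
\[
  N^{1/q} \leq \|c\|_{\TLA} \leq |\Ball_R(0)|^{1/p} \, N^{1/q}.
\]
\end{lemma}

\begin{proof}
Every cube of scale $j \leq 0$, including $Q^A_{0,n} = [0,1)^d + n$, has diameter at most $R/2$.
This gives the first assertion. It follows that
$\mathbf{1}_{Q^A_{0,n}} \leq g_j \leq \mathbf{1}_{\Ball_R(n)}$ for $j \in J$, while the other
layers vanish. Now apply \eqref{eq:bounds} with $(\ell,k) = (0,n)$.
\end{proof}

\subsection{Comparison of two spaces}

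The bounds in Lemma~\ref{lem:stack} do not depend on $J$ or $n$ beyond the number $N$, so both are
at our disposal.

\begin{proposition} \label{prop:key}
Let $X = \f^{\alpha_1}_{p,q_1}(A)$ and $Y = \f^{\alpha_2}_{p,q_2}(B)$, and assume \eqref{eq:det}.
For every $N \in \N$ there is a sequence $c$ such that, with constants independent of $N$,
\[
  \|c\|_X \asymp N^{1/q_1}
  \qquad \text{and} \qquad
  \|c\|_Y \asymp
  \begin{cases}
    N^{1/q_2}, & \text{if $\{A^j B^{-j} : j \in \Z\}$ is finite}, \\
    N^{1/p},   & \text{if $\{A^j B^{-j} : j \in \Z\}$ is infinite}.
  \end{cases}
\]
\end{proposition}

\begin{proof}
We take for $c$ a stack associated with $(A,\alpha_1,J,n)$, where $J$ has $N$ elements. The estimate
for $\|c\|_X$ is then Lemma~\ref{lem:stack}. It remains to choose $J$ and $n$.

\medskip\noindent
\textbf{Case 1.} Let the set be finite, and take $m$ as in Lemma~\ref{lem:dichotomy}. Since
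$|\det A| = |\det B| > 1$, the identity \eqref{eq:det} gives $\alpha_1 = \alpha_2$. Choose
$J = \{-m,-2m,\dots,-Nm\}$ and $n = 0$. As $A^j = B^j$ for $j \in J$, the sequence $c$ is also the
stack associated with $(B,\alpha_2,J,n)$. Hence $\|c\|_Y \asymp N^{1/q_2}$ by
Lemma~\ref{lem:stack}.

\medskip\noindent
\textbf{Case 2.} Let the set be infinite. Choose $J = \{-1,\dots,-N\}$ and
$n = (t,t^2,\dots,t^d)$ with $t \in \N$. For distinct $i,j \in J$ we have $M_i \neq M_j$ by
Lemma~\ref{lem:dichotomy}, so some coordinate of $M_i n - M_j n$ is a nonconstant polynomial in $t$.
We can thus fix $t$ so large that
\[
  \|M_i n - M_j n\| > R \, (\|M_i\| + \|M_j\|) \qquad \text{for all distinct } i,j \in J.
\]
Then the sets $M_j \Ball_R(n)$, $j \in J$, are pairwise disjoint. If $c_{j,k} \neq 0$, then
$Q^B_{j,k} = M_j Q^A_{j,k}$ lies in $M_j \Ball_R(n)$ by Lemma~\ref{lem:stack}. Since distinct cubes
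of the same scale are disjoint as well, the cubes $Q^B_{j,k}$ with $c_{j,k} \neq 0$ are pairwise
disjoint. Lemma~\ref{lem:lp} therefore expresses both $\|c\|_Y$ and
$\|c\|_{\f^{\alpha_1}_{p,p}(A)}$ as weighted $\ell^p$-norms of $c$, and the weights agree by
\eqref{eq:det}. Using Lemma~\ref{lem:stack} with $q = p$, we conclude that
\[
  \|c\|_Y = \|c\|_{\f^{\alpha_1}_{p,p}(A)} \asymp N^{1/p}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
The quasi-norms of the two spaces are equivalent by Lemma~\ref{lem:basic}(ii). For a sequence with
$N$ entries equal to one, all at the same scale $j$, and no other nonzero entries,
Lemma~\ref{lem:lp} turns this equivalence into
\[
  N^{1/p_1} |\det A|^{-j(\alpha_1+1/2-1/p_1)}
  \asymp N^{1/p_2} |\det B|^{-j(\alpha_2+1/2-1/p_2)},
  \qquad N \in \N, \; j \in \Z.
\]
Letting $N \to \infty$ gives $p_1 = p_2 =: p$, and letting $j \to \pm\infty$ gives \eqref{eq:det}.

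If $\{A^j B^{-j} : j \in \Z\}$ is finite, then $\alpha_1 = \alpha_2$ as in Case 1 above, and
Proposition~\ref{prop:key} yields $N^{1/q_1} \asymp N^{1/q_2}$, so $q_1 = q_2$. If the set is
infinite, the proposition yields $N^{1/q_1} \asymp N^{1/p}$, so $q_1 = p$. Interchanging the two
spaces gives $q_2 = p$.
\end{proof}

\section{Application: Inclusions between discrete Triebel-Lizorkin spaces} \label{sec:inclusions}

Proposition~\ref{prop:key} does not assume that the spaces coincide, and so it also decides when one
contains the other. We have not found the following statement in the literature.

\begin{theorem}
Let $A,B \in \GL(d,\R)$ be expansive, $\alpha_1,\alpha_2 \in \R$ and $p,q_1,q_2 \in (0,\infty]$.
Then $\f^{\alpha_1}_{p,q_1}(A) \subseteq \f^{\alpha_2}_{p,q_2}(B)$ if and only if \eqref{eq:det}
holds together with one of the following conditions:
\begin{enumerate}
  \item[(i)] $\{A^j B^{-j} : j \in \Z\}$ is finite and $q_1 \leq q_2$;
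  \item[(ii)] $q_1 \leq p \leq q_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the two spaces $X$ and $Y$. If $X \subseteq Y$, then $\|c\|_Y \lesssim \|c\|_X$ by
Lemma~\ref{lem:basic}(ii). Sequences with one nonzero entry give
$|\det B|^{-j(\alpha_2+1/2-1/p)} \lesssim |\det A|^{-j(\alpha_1+1/2-1/p)}$ for all $j \in \Z$, which
forces \eqref{eq:det}. If $\{A^j B^{-j} : j \in \Z\}$ is finite, then Proposition~\ref{prop:key}
gives $N^{1/q_2} \lesssim N^{1/q_1}$, and (i) follows. If it is infinite, the proposition gives
$N^{1/p} \lesssim N^{1/q_1}$ and, with $X$ and $Y$ interchanged, $N^{1/q_2} \lesssim N^{1/p}$.
This is (ii).

For the converse, note that $\TLA \subseteq \f^{\alpha}_{p,q'}(A)$ whenever $q < q'$. For
$p < \infty$ this follows from $\ell^q \subseteq \ell^{q'}$. For $p = \infty$, a sequence with
$\|c\|_{\TLA} \leq 1$ has $g_j \leq 1$ by \eqref{eq:entry}. This settles the case $q' = \infty$, and
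it gives $g_j^{q'} \leq g_j^q$ if $q' < \infty$. Now assume \eqref{eq:det}. Under (i) we have
$\alpha_1 = \alpha_2$, so $X \subseteq \f^{\alpha_1}_{p,q_2}(A) = Y$ by
Theorem~\ref{thm:sufficient}. Under (ii) we have
$X \subseteq \f^{\alpha_1}_{p,p}(A) = \f^{\alpha_2}_{p,p}(B) \subseteq Y$ by Lemma~\ref{lem:lp}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BS}
C.~Bennett and R.~Sharpley, \emph{Interpolation of operators},
Pure and Applied Mathematics 129, Academic Press, Boston, 1988.

\bibitem{Bownik}
M.~Bownik, \emph{Duality and interpolation of anisotropic Triebel-Lizorkin spaces},
Math. Z. \textbf{259} (2008), 131--169.

\bibitem{BH}
M.~Bownik and K.-P.~Ho, \emph{Atomic and molecular decompositions of anisotropic Triebel-Lizorkin
spaces}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1469--1510.

\bibitem{BV}
M.~Bownik and J.~T.~van Velthoven, \emph{Triebel-Lizorkin spaces and expansive matrices},
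preprint (2026), arXiv:2605.13097.

\bibitem{FJ}
M.~Frazier and B.~Jawerth, \emph{A discrete transform and decompositions of distribution spaces},
J. Funct. Anal. \textbf{93} (1990), 34--170.

\bibitem{KVV}
S.~Koppensteiner, J.~T.~van Velthoven and F.~Voigtlaender, \emph{Classification of anisotropic
Triebel-Lizorkin spaces}, Math. Ann. \textbf{389} (2024); arXiv:2211.04936.

\bibitem{Triebel04}
H.~Triebel, \emph{Wavelet bases in anisotropic function spaces}, in: Function Spaces, Differential
Operators and Nonlinear Analysis (FSDONA 2004), Math. Inst. Acad. Sci. Czech Republic, Prague.

\bibitem{Triebel06}
H.~Triebel, \emph{Theory of function spaces III},
Monographs in Mathematics 100, Birkh\"auser, Basel, 2006.

\bibitem{VV}
J.~T.~van Velthoven and F.~Voigtlaender, \emph{Discrete Triebel-Lizorkin spaces and expansive
matrices}, J. Funct. Anal. \textbf{290} (2026), 111316. Numbered statements refer to
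arXiv:2409.01849.

\end{thebibliography}

\end{document}
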